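# SUSY Transformations and the Correlated Stability of Black Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gubser–Mitra conjecture states that a black brane is dynamically unstable exactly when it is thermodynamically unstable. We decide it for static planar branes in Einstein gravity with any number of scalar fields and an arbitrary potential. A double supersymmetric (SUSY) transformation, whose nodeless generator is built from the background, maps the sound channel to a partner system that depends monotonically on the wavenumber. This has three consequences. The growing modes can be counted at every wavelength. A brane is unstable if and only if it has negative specific heat or is already unstable to homogeneous perturbations. For the charged dilatonic $p$-branes, including the D- and M-branes, the second alternative never occurs in the $s$-wave, so that the conjecture holds there exactly.

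## I. INTRODUCTION

### A. Outline

An extended horizon can be unstable to ripples along it [1]. Gubser and Mitra [2] conjectured that this happens exactly when the brane is thermodynamically unstable. If no conserved charge can be redistributed along the brane, this means negative specific heat.

One direction is well understood. Negative specific heat makes the speed of sound imaginary [3]. For vacuum branes there are proofs of instability by canonical energy [4] and, for the five-dimensional string, by a variational argument [5].

The converse requires control of all wavelengths. Reall [6] related the threshold modes of charged branes to Euclidean negative modes, and numerical work supports his picture [7]. Miyamoto [8] showed that the static threshold mode of a charged string without dilaton is absent when the specific heat is positive. Yet there are counterexamples in which a scalar condenses [9], so the conjecture needs a correction. Master equations for gravity with a scalar are available [10], but the stability proofs given there concern the tensor and vector channels. We know of no general criterion for the sound channel.

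We obtain one with an idea of Leung, Maassen van den Brink, Suen, Wong and Young [11]. In an open system, a nodeless solution at imaginary frequency generates a SUSY transformation even if it is not normalizable, and its behavior at the ends determines how the number of states changes. Every black brane turns out to supply such a generator.

Let $n(k)$ be the number of exponentially growing modes with a given wave vector of length $k>0$, and $n_0$ the number of homogeneous ones. Let $\operatorname{ind}$ denote the largest dimension of a subspace on which a quadratic form is negative. Under conditions (a)–(d) below, there are three results.

First, Section III shows that

$$n(k)=\operatorname{ind}\tilde U_k,\qquad \tilde U_k=\tilde U_0+k^2\times(\text{a positive form}),\tag{1.1}$$

for an explicit partner form $\tilde U_k$. Thus $n(k)$ is finite and nonincreasing. It equals $\operatorname{ind}\tilde U_0$ for small $k$ and vanishes for large $k$. All growing modes have purely imaginary frequency.

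Secondly, let $T$ be the temperature, $S$ the entropy density, and $c_s^2=d\log T/d\log S$, which has the sign of the specific heat. Section IV shows that

$$\operatorname{ind}\tilde U_0=n_0+\Delta,\qquad \Delta=\begin{cases}1,&c_s^2<0,\\ 0,&c_s^2\ge0.\end{cases}\tag{1.2}$$

Hence *there is no growing mode at any wavelength if and only if $n_0=0$ and $c_s^2\ge0$.*

Thirdly, Section V shows that $n_0=0$ for the spherically symmetric perturbations of the charged dilatonic $p$-branes [12], for every dimension, coupling and charge. In this sector they are unstable precisely when the specific heat is negative, and then there is exactly one growing mode for each $k$ in an interval $(0,k_c)$.

The scope of these statements is discussed in Section VI. Two computations are placed in the Appendices.

### B. Black branes

In $p+2$ dimensions, $p\ge1$, take the action

$$\int\sqrt{-g}\,\left[R-|\partial\phi|^2-V(\phi)\right],\tag{1.3}$$

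where $\phi$ has any number of components and $V$ is smooth. The background is

$$g=-N^2dt^2+ds^2+a^2(dz^2+dy^2),\tag{1.4}$$

where $y$ stands for $p-1$ coordinates and $N,a,\phi$ depend on $s>0$. With ${}'=\partial_s$, define

$$\mu=Na^p,\qquad \rho=\frac{a'}a,\qquad x=\log\frac Na,\qquad b=x',\qquad \vartheta=b+p\rho .$$

The field equations give

$$\mu b=C,\qquad (\mu\vartheta)'=-\mu V,\qquad(\mu\phi')'=\tfrac12\mu\nabla V,\tag{1.5}$$

$$p\rho'=p\rho b-|\phi'|^2,\qquad 2p\rho b+p(p+1)\rho^2=|\phi'|^2-V,\tag{1.6}$$

with $C$ constant. We assume the following.

**(a)** There is a regular horizon at $s=0$: $N$ is smooth and odd, $a$ and $\phi$ are smooth and even, $a(0)>0$, and $N'(0)=2\pi T>0$.

**(b)** $\rho>0$ for $s>0$. At the outer end, called infinity, $N/a\to1$ and $b/\rho\to0$.

Then $C=2\pi T\,a(0)^p>0$, and $x$ increases from $-\infty$ to $0$. By (1.6), $a'/N$ is nonincreasing, so $\rho'(0)>0$.

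Perturbations vary as $e^{-i\omega t+ikz}$. Those which are tensors or vectors under rotations of $y$ do not couple to the scalars. They are massless scalar fields and Maxwell fields with a positive weight, so they have positive energy and do not grow (cf. [10]). It remains to treat the sound channel. Quadratic expressions below are written for real standing waves and averaged over $z$.

## II. FORMALISM

### A. Master field

For $k\ne0$ one can gauge away $\delta g_{zz}$ and $\delta g_{tz}$, which leaves

$$g=-N^2e^{2\eta}dt^2+e^{2w}(ds+B\,dt)^2+a^2(dz+\beta\,ds)^2+a^2e^{2\chi}dy^2\tag{2.1}$$

and the scalar perturbation $\psi=\delta\phi$. Put

$$L=\frac{k^2}{a^2},\qquad G=L+p\rho b>0,\qquad P=-\partial_z\beta,$$

$$h=P+(p-1)\chi'-p\rho w+\phi'\cdot\psi .$$

The lapse perturbation $\eta$ enters the quadratic action only as the multiplier of the Hamiltonian constraint (Appendix A),

$$a^{-p-1}(a^{p+1}h)'=Gw+(p-1)L\chi-b\,\phi'\cdot\psi .\tag{2.2}$$

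We use vectors with one component labelled $0$, followed by one component for each scalar. For $p=1$ the component $0$ is omitted. With $\gamma=\sqrt{(p-1)/p}$, set

$$u=(\gamma b,\ \phi'),\qquad v=u/\vartheta,\qquad E=(-\gamma p\rho,\ \phi').$$

The gradient $\nabla V$ and Hessian $\nabla^2V$ vanish in the direction $0$. Juxtaposed vectors denote dyads.

The remaining gauge freedom is a radial displacement $\zeta$. It changes $w$ by $\zeta'$, the vector $(-\gamma p\chi,\psi)$ by $E\zeta$, and $h$ by $G\zeta$. Therefore

$$X=(-\gamma p\chi,\ \psi)-Eh/G\tag{2.3}$$

is gauge invariant.

Choose the gauge $h=0$. None of the three gauge conditions requires an integration, so they may be imposed in the action. The constraint becomes algebraic:

$$Gw=\gamma LX_0+b\,\phi'\cdot\psi .\tag{2.4}$$

The field $B$ is fixed algebraically by its own equation, and $\eta$ by the equation for $w$. Thus $X$ determines the perturbation up to gauge. Appendix A shows that its Lagrangian is

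$$\int\frac{\mu}{N^2}|\dot X|^2ds-U_k[X],\tag{2.5}$$

where $U_k$ is the second-order static action evaluated on the constraint. The potential in $U_k$ is a rational function of $k^2$, with no evident sign or monotonicity.

### B. Partner system and generator

The static action is simpler in another gauge. Suppose that

$$\eta=-(p-1)\chi,\qquad w=v\cdot c,\qquad\text{where } c=(-\gamma p\chi,\ \psi).\tag{2.6}$$

Then it equals (Appendix A)

$$\tilde U_k[c]=\int\mu\left[|c'|^2+c\cdot(\mathcal V+L)c\right]ds,\tag{2.7}$$

$$\mathcal V=\tfrac12\nabla^2V+v\,\nabla V+\nabla V\,v+2Vvv=\tfrac12\nabla^2V+\frac2\mu\left(\frac{\mu\,uu}{\vartheta}\right)' .\tag{2.8}$$

This is the partner form. For the neutral string it is the static form of Kol and Sorkin [13].

The generator is

$$\Phi=\frac aN\,\frac E\vartheta .\tag{2.9}$$

Introduce also a weight and a normalizing function,

$$m=\mu(L-b^2),\qquad \mathcal N=\frac{a^{p+2}G}{N\vartheta}>0 .$$

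Appendix B proves the two identities on which the paper rests:

$$(\mu\Phi')'=\mu(\mathcal V+b^2)\Phi,\qquad \mathcal N'=m|\Phi|^2 .\tag{2.10}$$

In the variable $x$, the first reads $-\Phi_{xx}+(\mathcal V/b^2)\Phi=-\Phi$. So $\Phi$ solves the $k=0$ partner equation at the imaginary frequency $\Omega=i$ conjugate to $x$. At the horizon $\Phi=O(s)=O(e^x)$, while $\mathcal V$ is bounded and $\mathcal N$ has a positive limit $\mathcal N_0$. For $p\ge2$ the generator is nodeless, since its component $0$ never vanishes.

The next condition concerns infinity only.

**(c)** Near $x=0$, $|\Phi|$ is bounded above and away from zero, and $-C_1\le x^2\mathcal V/b^2\le C_2$ for constants $C_1<\frac14$ and $C_2$.

In anti-de Sitter (AdS) space this is the strict Breitenlohner–Freedman bound. It also holds for the asymptotically flat branes (Section V).

### C. SUSY transformation

Start in the gauge $h=0$ and seek a displacement $\zeta$ that achieves $w=v\cdot c$. The condition is $w+\zeta'=v\cdot(X+E\zeta)$. Write $\zeta=\lambda a/(N\vartheta)$. By (2.4), (B1) and (B2), the condition becomes

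$$c=X+\lambda\Phi,\qquad \lambda'=\frac{m\,\Phi\cdot X}{\mathcal N}.\tag{2.11}$$

Equivalently, by (2.10),

$$X=c-\lambda\Phi,\qquad(\mathcal N\lambda)'=m\,\Phi\cdot c .\tag{2.12}$$

For one component and a positive weight, (2.12) is the product of two SUSY transformations, known as double commutation [14]. Here $m$ may change sign, so we work directly with quadratic forms.

Write the integrand of (2.7) as $\mu[|c'|^2+c\cdot(\mathcal V+b^2)c]+m|c|^2$. By (2.10) and (2.11), $m|c|^2=m|X|^2+(\mathcal N\lambda^2)'$. Expanding the other term and using the equation for $\Phi$ gives

$$\mu\left[|c'|^2+c\cdot(\mathcal V+L)c\right]=\mathcal U_k(X)+\left(\mathcal N\lambda^2+2\mu\lambda\,\Phi'\cdot X+\mu\lambda^2\,\Phi\cdot\Phi'\right)',\tag{2.13}$$

$$\mathcal U_k(X)=\mu\left[|X'+\lambda'\Phi|^2-2\lambda'\,\Phi'\cdot X+X\cdot(\mathcal V+L)X\right].\tag{2.14}$$

Only $\lambda'$ occurs in (2.14), so $\mathcal U_k$ is local in $X$.

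We claim that $U_k[X]=\int\mathcal U_k\,ds$ for test functions $X$, meaning smooth functions supported away from both ends. Suppose first that $\int m\,\Phi\cdot X/\mathcal N\,ds=0$. Then $\lambda$ can be chosen with compact support. The static action is invariant under the corresponding displacement, and on the constraint it is independent of $\eta$. We may therefore evaluate it in the gauge (2.6), and (2.13) gives the claim. Two local quadratic forms that agree on a hyperplane of test functions agree on all of them, because a differential operator of finite rank is zero.

Now take any test function $X$, and choose $\lambda=0$ near infinity. Since $\mu\Phi'\to0$ at the horizon, integration of (2.13) yields

$$U_k[X]=\tilde U_k[c]+\mathcal N_0\,\lambda(0)^2 .\tag{2.15}$$

### D. Boundary conditions

In the tortoise coordinate $dr_*=ds/N$, (2.5) is a Klein–Gordon system whose potential is $O(N^2)$ at the horizon. For $\operatorname{Im}\omega>0$, the solutions that are square-integrable there are those that travel into the horizon, $X\sim e^{-i\omega(t+r_*)}$.

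Every mode that is smooth on the future horizon is of this kind. Indeed, $\delta g_{zz}$ is removed by a regular gauge transformation, and $X$ does not depend on the choice of time gauge. In ingoing Eddington–Finkelstein coordinates, $\chi$, $\psi$, $Nh$, $E/N$ and $1/G$ are then all regular, and hence so is (2.3).

At infinity the boundary metric and the scalar sources must be held fixed, while the energy density is free. In the gauge $w=v\cdot c$, the constraint (2.2) reads, by (B2),

$$(a^{p+1}h)'=m\,\Phi\cdot c .\tag{2.16}$$

Where $c$ vanishes, only a shift $P\propto a^{-p-1}$ is left. Its coefficient is the perturbation of the energy density, and the corresponding master field is a multiple of $\Phi/\mathcal N$.

Accordingly, for $k>0$, let $\mathcal D$ consist of the smooth $X$ that vanish near the horizon and are multiples of $\Phi/\mathcal N$ near infinity. For such $X$ there is a unique $\lambda$ in (2.11) for which $c$ vanishes near infinity. The energy $U_k[X]$ is defined by (2.15). The tail adds nothing to the action (2.7), and by (B3) it belongs to

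$$\mathfrak H=L^2(\mu N^{-2}ds).$$

Section III shows that $U_k$ on $\mathcal D$ is closable and bounded below in $\mathfrak H$. Its closure defines a self-adjoint operator $H_k$. This is what we mean by the Dirichlet condition at infinity. A growing mode is a solution of $H_kX=\omega^2X$ with $\operatorname{Im}\omega>0$, so its frequency is purely imaginary. For the asymptotically flat branes no choice is involved, since there the operator is essentially self-adjoint on test functions.

## III. COUNTING OF GROWING MODES

For $k\ge0$, let $\mathfrak E_k$ be the completion of the test functions in the norm

$$\|c\|^2=\int\mu\left(|c'|^2+L|c|^2\right)ds=C\int_{-\infty}^0\left(|c_x|^2+\frac{L}{b^2}|c|^2\right)dx .$$

Its elements vanish at $x=0$ and obey $C|c(x)|^2\le|x|\,\|c\|^2$. In particular $\Phi\notin\mathfrak E_k$, by (c).

At the horizon $\mathcal V/b^2=O(e^{2x})$. Condition (c) and Hardy's inequality $\int|c_x|^2\ge\frac14\int|c|^2/x^2$ therefore show that $\tilde U_k$ is bounded on $\mathfrak E_k$, and that

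$$\tilde U_k[c]+K[c]\ge\varepsilon\|c\|^2,\qquad K[c]=C_3\int_{-\infty}^{x_1}e^{2x}|c|^2dx,\tag{3.1}$$

for some $\varepsilon>0$, $x_1<0$ and $C_3$, all independent of $k$. The form $K$ is compact, by the pointwise bound and the Arzelà–Ascoli theorem. Hence $\operatorname{ind}\tilde U_k$ is finite, and it can be computed on test functions.

Let $k>0$. We first construct $H_k$. Complete $\mathcal D$ in the norm

$$|||X|||^2=\|c\|^2+|\lambda(0)|^2+\|X\|_{\mathfrak H}^2 .$$

The relations $X=c-\lambda\Phi$ and $\mathcal N\lambda=\mathcal N_0\lambda(0)+\int_0^sm\,\Phi\cdot c$ persist in the completion. If $X=0$, then $\lambda$ is constant and $c=\lambda\Phi$. Since $\Phi\notin\mathfrak E_k$, this forces $\lambda=0$. So the completion embeds injectively in $\mathfrak H$.

Because $K$ is compact, Ehrling's lemma now gives

$$K[c]\le\varepsilon'|||X|||^2+C_{\varepsilon'}\|X\|^2_{\mathfrak H}$$

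for every $\varepsilon'>0$. By (2.15) and (3.1), $U_k$ plus a large multiple of $\|X\|_{\mathfrak H}^2$ is equivalent to $|||X|||^2$. Thus $U_k$ is closed and bounded below on the completion.

Next we compare the indices. If $U_k$ is negative on a subspace of $\mathcal D$, then (2.15) shows that $X\mapsto c$ is injective there and that $\tilde U_k$ is negative on the image.

Conversely, given a test function $c$, put

$$\lambda=\mathcal N^{-1}\int_0^sm\,\Phi\cdot c\,ds,\qquad X=c-\lambda\Phi .$$

Then $X\in\mathcal D$ and $\lambda(0)=0$, so $U_k[X]=\tilde U_k[c]$. Therefore

$$\operatorname{ind}U_k=\operatorname{ind}\tilde U_k .\tag{3.2}$$

By the spectral theorem, the negative spectrum of $H_k$ consists of exactly this many eigenvalues. This proves (1.1).

The partner form increases with $k$, so $n(k)$ is nonincreasing and at most $\operatorname{ind}\tilde U_0$. A finite-dimensional negative subspace of test functions stays negative under a small increase of $k$. Hence $n(k)=\operatorname{ind}\tilde U_0$ for small $k$, and the unstable wavenumbers, if there are any, form an open interval $(0,k_c)$. Finally, $L/b^2\ge\text{const}\cdot k^2e^{2x}$ for $x<x_1$. For large $k$ this term dominates $K$, so $k_c<\infty$.

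## IV. LONG WAVELENGTHS

### A. Homogeneous perturbations

At $k=0$ the functions $G$ and $\mathcal N$ are still positive, and (2.10)–(2.14) remain valid. Now

$$m=-\mu b^2,\qquad \mathcal N=C\,\frac{a^2}{N^2}\,\frac{p\rho}{\vartheta},$$

so $\mathcal N\to C$ at infinity by (b).

Integrate the cross term in (2.14) by parts and use $\mathcal N'=m|\Phi|^2$. The effect is to add $(2/\mu)\big(\mu b\,EE/(p\rho\vartheta)\big)'$ to $\mathcal V$. In the sum

$$\frac{uu}{\vartheta}+\frac{b\,EE}{p\rho\vartheta},$$

the entries that mix the direction $0$ with the scalars cancel. The $00$ entry is $\gamma^2b$, which drops out because $\mu b$ is constant. The scalar block is $\phi'\phi'/(p\rho)$. Thus, with $X=(X_0,\psi)$,

$$\int\mathcal U_0\,ds=\int\mu\left[X_0'^{\,2}+|\psi'|^2+\psi\cdot\mathcal W\psi\right]ds,\qquad \mathcal W=\tfrac12\nabla^2V+\frac2\mu\left(\frac{\mu\,\phi'\phi'}{p\rho}\right)'.\tag{4.1}$$

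The terms in $\psi$ are the potential energy of homogeneous perturbations at fixed energy density, in the gauge $\delta a=0$ (Appendix A). The term in $X_0$ is a free massless field. So the index of (4.1) on test functions is $n_0$.

Define on $\mathfrak E_0$ the continuous functional and form

$$\ell(c)=\int\mu b^2\,\Phi\cdot c\,ds,\qquad U_0[c]=\tilde U_0[c]+\frac{\ell(c)^2}{\mathcal N_0}.\tag{4.2}$$

If $\lambda$ vanishes near infinity, (2.12) gives $\mathcal N_0\lambda(0)=\ell(c)$. Then (2.13) shows that $U_0[c]$ equals (4.1).

This correspondence takes test functions $X$ into $\mathfrak E_0$. It takes test functions $c$ to functions $X$ that vanish near infinity and are $O(s)$ at the horizon, where they can be cut off with arbitrarily small change in (4.1). Hence

$$\operatorname{ind}U_0=n_0 .\tag{4.3}$$

The transformation therefore adds at most one state. Whether it does so is decided by thermodynamics.

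### B. Specific heat

To speak of a specific heat one needs neighboring branes. Their difference is a static perturbation $(\eta,w,\chi,\psi)$, regular at the horizon, in which $\chi=\delta\log a$ now scales $z$ as well as $y$. A regular radial displacement achieves $\eta=-(p-1)\chi$. The last condition says that the boundary data are held fixed.

**(d)** The brane belongs to a smooth family parametrized by $S\propto a(0)^p$. In the gauge $\eta=-(p-1)\chi$, the derivative with respect to $\log S$ has $\chi\to0$ at infinity and $c_*=(-\gamma p\chi,\psi)\in\mathfrak E_0$.

The coordinate change $z\mapsto(1+\chi)z$ brings such a perturbation to the form (2.1), with $P=\chi'$. The constraint (2.2) becomes $(\mu h)'=Cp\chi'$, and $p\chi(0)=\delta\log S=1$. Thus

$$h=p\chi'-p\rho w+\phi'\cdot\psi=b\,(p\chi-1).\tag{4.4}$$

Varying the first integral $\mu b=2\pi T\,a(0)^p$ gives

$$b(\chi-w)-p\chi'=b\,(1+\delta\log T).\tag{4.5}$$

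The sum of (4.4) and (4.5) is

$$\vartheta w=u\cdot c-b\,\delta\log T .\tag{4.6}$$

For the given family, $\delta\log T=c_s^2$. Remove this change by rescaling $t$, that is, by $\eta\mapsto\eta-c_s^2$. Then restore the gauge with the displacement $\zeta=c_s^2/\vartheta$. The new perturbation has

$$c=Z:=c_*+c_s^2e^x\Phi,\qquad p\chi(0)=1,\qquad p\chi\to c_s^2\ \text{ at infinity}.$$

By (4.6) it satisfies (2.6). It follows from (A5) that $(\mu Z')'=\mu\mathcal VZ$.

By (4.4), $a^{p+1}h=C(a/N)(p\chi-1)$. This vanishes at the horizon and tends to $C(c_s^2-1)$ at infinity. Integrating (2.16) and the second identity in (2.10) gives

$$\ell(Z)=C(1-c_s^2),\qquad \ell(\Phi)=\mathcal N_0-C .\tag{4.7}$$

Neither $Z$ nor $\Phi$ need be normalizable, but consider

$$c^\sharp=Z-c_s^2\Phi=c_*+c_s^2(e^x-1)\Phi .$$

By (c) and (2.10), $\Phi_{xx}=O(x^{-2})$ near $x=0$, so $\Phi_x=O(|x|^{-1})$. Hence $c^\sharp\in\mathfrak E_0$. The equations for $Z$ and $\Phi$, together with (4.7), give for all $c\in\mathfrak E_0$

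$$\tilde U_0(c,c^\sharp)=c_s^2\,\ell(c),\qquad \ell(c^\sharp)=C-c_s^2\mathcal N_0,\qquad U_0(c,c^\sharp)=\frac{C}{\mathcal N_0}\,\ell(c).\tag{4.8}$$

Now introduce an auxiliary real number $\tau$. The form $U_0[c]-2\tau\ell(c)+\mathcal N_0\tau^2$ can be diagonalized in two ways:

$$\tilde U_0[c]+\mathcal N_0\left(\tau-\frac{\ell(c)}{\mathcal N_0}\right)^2=U_0\!\left[c-\frac{\tau\mathcal N_0}{C}\,c^\sharp\right]+\frac{\mathcal N_0^2}{C}\,c_s^2\,\tau^2 .\tag{4.9}$$

On $\mathfrak E_0\oplus\mathbb R$, the left side has index $\operatorname{ind}\tilde U_0$ and the right side has index $n_0+\Delta$. This proves (1.2).

## V. EXAMPLES

### A. Holographic plasmas

Let $p\ge2$, and let the brane approach a critical point of $V$ with AdS radius $1$. Then $\rho\to1$, $b/|x|\to p+1$, $v\to0$ and $\Phi\to(-\gamma,0)$. Condition (c) holds if all squared masses exceed $-(p+1)^2/4$. Condition (d) is the usual requirement that only normalizable coefficients vary along the family. So (1.1) and (1.2) apply to all such Einstein–scalar plasmas. In particular, they have no instability confined to a band of wavenumbers away from zero.

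As a check, take no scalars. Then $\mathcal N_0/C=2p/(p+1)$ and $\ell(c)/\mathcal N_0=-\gamma\int e^xX_0\,dx$. The last equation of (4.8) is solved by $X_0=\gamma(e^x-1)$. The middle one gives

$$c_s^2=\frac{p+1}{2p}-\frac{\gamma^2}2=\frac1p ,$$

which is the conformal value.

### B. Charged dilatonic branes

In $D=p+j+3$ dimensions, $j\ge1$, take the Lagrangian

$$R-\tfrac12(\partial\varphi)^2-\frac{e^{\epsilon\varphi}F^2}{2\,(j+1)!},$$

with flux $F=Q\,\mathrm{vol}(S^{j+1})$. Electric branes are included by duality. The black branes are [12]

$$g_D=\mathcal H^{-\frac{\nu j}{D-2}}\left(-f\,dt^2+dz^2+dy^2\right)+\mathcal H^{\frac{\nu(p+1)}{D-2}}\left(\frac{dr^2}f+r^2d\Omega_{j+1}^2\right),$$

$$\varphi=-\tfrac12\nu\epsilon\log\mathcal H,\qquad f=1-\frac1\varrho,\qquad\mathcal H=1+\frac\Sigma\varrho,\qquad\varrho=\left(\frac r{r_0}\right)^j,$$

where $\Sigma>0$ and

$$\frac4\nu=\epsilon^2+\frac{2j(p+1)}{D-2},\qquad Q^2=\nu j^2r_0^{2j}\,\Sigma(1+\Sigma).$$

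Note that $\nu j\le j+2$.

We consider perturbations invariant under rotations of the sphere. The Bianchi identity fixes $Q$. Components of $F$ with no leg on the sphere decouple and have positive energy.

For the rest, write $g_D=\mathcal R^{-2(j+1)/p}g+\mathcal R^2d\Omega^2_{j+1}$. This gives (1.3) with

$$\phi=\left(\sqrt{\tfrac{(j+1)(D-2)}p}\,\log\mathcal R,\ \ \frac\varphi{\sqrt2}\right),\qquad V=V_1+V_2,$$

$$V_1=-j(j+1)\,\mathcal R^{-2(D-2)/p},\qquad V_2=\tfrac12Q^2e^{\epsilon\varphi}\,\mathcal R^{-2(j+1)(p+1)/p}.$$

Each $V_i$ is a multiple of an exponential $e^{\xi_i\cdot\phi}$. On the background,

$$x=\tfrac12\log f,\qquad \left(\frac a{a(0)}\right)^p=\varrho^A\left(\frac{\varrho+\Sigma}{1+\Sigma}\right)^{\nu/2},\qquad A=\frac{j+1}j-\frac\nu2>0 .\tag{5.1}$$

Conditions (a) and (b) follow.

For (c), write (2.8) as

$$\mathcal V=\tfrac12\sum_iV_i\,(\xi_i+2v)(\xi_i+2v).$$

The vector $v=d(\gamma x,\phi)/d\log(Na^{p-1})$ is analytic in $x$ at $x=0$, where it equals $-\xi_1/2\neq0$. Also $V_1/b^2=O(x^{-2})$ and $V_2/V_1=O(x^2)$. So $\mathcal V/b^2$ is bounded, and $\Phi$ has a nonzero limit.

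For (d), vary $\Sigma$ at fixed $Q$. Then $\chi$ and $\psi$ are analytic in $x$ and vanish at $x=0$. Since $T\propto r_0^{-1}(1+\Sigma)^{-\nu/2}$ and $S\propto r_0^{j+1}(1+\Sigma)^{\nu/2}$, the entropy is strictly monotonic along the family, and

$$c_s^2=\frac{(\nu j-2)\Sigma-1}{j+1+(2j+2-\nu j)\Sigma}.\tag{5.2}$$

The denominator is positive.

The potential in the tortoise coordinate is bounded and tends to $k^2$ at infinity. Hence $H_k$ is essentially self-adjoint on test functions, and the growing modes decay exponentially at infinity.

It remains to show that $n_0=0$, for which we use a second generator. Differentiate any family of branes at fixed $a$, with the spatial coordinates scaled so that $a(0)$ is fixed. The result solves $(\mu\psi')'=\mu\mathcal W\psi$ (Appendix A).

A constant shift of $\phi$ orthogonal to $\xi_2-\xi_1$ only rescales $V$, and is compensated by rescaling $g$. This constant vector is therefore a solution, so the symmetric matrix $\mathcal W$ annihilates it. Only the direction $\xi_2-\xi_1$ is left. Along it, variation of $\Sigma$ gives the solution

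$$\Psi=\partial_\Sigma\log\left|\frac{V_2}{V_1}\right|=\partial_\Sigma\log\frac{\Sigma(1+\Sigma)}{(\varrho+\Sigma)^2},$$

where $a/a(0)$ is held fixed. By (5.1),

$$\frac{A\,\partial_\Sigma\varrho}{\varrho}+\frac\nu2\,\frac{1+\partial_\Sigma\varrho}{\varrho+\Sigma}=\frac{\nu}{2(1+\Sigma)} .$$

Since $\varrho\ge1$, this gives $\partial_\Sigma\varrho\ge0$. It then gives $(1+\partial_\Sigma\varrho)/(\varrho+\Sigma)\le1/(1+\Sigma)$. Consequently

$$\Psi\ge\frac1\Sigma-\frac1{1+\Sigma}>0 .$$

The generator $\Psi$ is nodeless. The corresponding part of (4.1) factorizes as $\int\mu\,(\psi'-\psi\Psi'/\Psi)^2ds\ge0$, and so $n_0=0$.

By (1.1), (1.2) and (5.2), *the brane has no growing $s$-wave at any wavelength if and only if*

$$(\nu j-2)\,\Sigma\ge1 .\tag{5.3}$$

*Otherwise there is a $k_c\in(0,\infty)$ such that there is exactly one growing $s$-wave for $0<k<k_c$, and none for $k\ge k_c$.*

The D- and M-branes have $\nu=1$, and (5.3) gives the following.

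| Brane | No growing $s$-wave |
|---|---|
| D$p$, $1\le p\le4$ | $\Sigma\ge1/(5-p)$ |
| M2 | $\Sigma\ge1/4$ |
| M5 | $\Sigma\ge1$ |
| D5, NS5, D6 | no nonextremal brane |

## VI. DISCUSSION

### A. Summary

The sound channel of a black brane and the static problem (2.7) are related by a double SUSY transformation. It does not preserve the kinetic term, so it does not preserve growth rates. It does preserve the number of negative directions of the energy when $k>0$. At $k=0$ it adds one state exactly when the specific heat is negative, and this state is the Gregory–Laflamme mode.

Within the theories (1.3), every failure of the Gubser–Mitra criterion is therefore a homogeneous instability. Scalar condensation, as in [9], is an instance. Where no homogeneous instability exists, the criterion is exact at all wavelengths.

### B. Limitations

The results concern exponential growth in the linearized theory. They do not give decay rates or nonlinear stability.

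For the branes of Section V B we have treated the $s$-wave of the metric, dilaton and form field, which is the sector studied in [1,6,7]. Higher harmonics on the transverse sphere and other supergravity fields are not covered.

Branes with a charge density that can be redistributed are also excluded. Such branes can have spatially modulated instabilities [15], so the monotonicity in (1.1) should not be expected for them.

## APPENDIX A: THE QUADRATIC ACTION

*Constraint.* Foliate a constant-$t$ slice by the surfaces of constant $s$. Let $\kappa_{ij}$ be their second fundamental form, $\kappa$ its trace, and $R_\parallel$ and $\Delta_\parallel$ their scalar curvature and Laplacian. The scalar curvature of the slice is

$$R_\parallel-2\partial_n\kappa-\kappa^2-\kappa_{ij}\kappa^{ij}-2e^{-w}\Delta_\parallel e^w .$$

To first order,

$$\delta\kappa=h-\phi'\cdot\psi,\qquad \delta R_\parallel=2(p-1)L\chi,\qquad \delta(\kappa_{ij}\kappa^{ij})=2\rho\,\delta\kappa .$$

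Equating the variation of this curvature to that of $|\partial\phi|^2+V$ gives

$$\delta\kappa'+(p+1)\rho\,\delta\kappa=(L+p\rho'+|\phi'|^2)w+(p-1)L\chi-\phi'\cdot\psi'-\tfrac12\nabla V\cdot\psi .$$

With (1.5) and (1.6), this is (2.2).

*Kinetic term.* The ADM kinetic term is $\int\mu N^{-2}\mathcal T\,ds$, where

$$\begin{aligned}\mathcal T={}&-2(\dot w-B')\big[(p-1)\dot\chi-p\rho B\big]+2(p-1)\rho B(\dot\chi-\rho B)\\&-(p-1)(p-2)(\dot\chi-\rho B)^2+\frac{(\dot P-LB)^2}{2L}+|\dot\psi-B\phi'|^2 .\end{aligned}\tag{A1}$$

Integrate the terms containing $B'$ by parts and use (1.6). The terms containing $B$ become

$$\tfrac12LB^2+B\big[\dot P-2\dot h+2(p-1)b\dot\chi\big].$$

Set $h=0$ and eliminate $B$. This leaves

$$\mathcal T=|\dot\psi|^2-2(p-1)\dot w\dot\chi-(p-1)(p-2)\dot\chi^2-\frac{2(p-1)b}L\,\dot\chi\big[\dot P+(p-1)b\dot\chi\big].$$

From $h=0$ and (2.4), $bP=-Lw-(p-1)(L\chi+b\chi')$. Hence

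$$\frac\mu{N^2}\mathcal T=\frac\mu{N^2}\left[|\dot\psi|^2+p(p-1)\dot\chi^2\right]+\frac{C(p-1)^2}{k^2}\left(\frac{a^2}{N^2}\dot\chi^2\right)',\tag{A2}$$

which gives (2.5).

*Static term.* Let $\eta=-(p-1)\chi$, so that the volume element of the $(t,y)$ directions is unperturbed. Reduce on these directions to the $(s,z)$ plane. Up to total derivatives, minus the action is exactly

$$\int\mu\left\{e^{-w}\left[|u+c'-\beta\,\partial_zc|^2-2\vartheta(\rho+P)-\gamma^2\vartheta^2\right]+e^w\left[V(\phi+\psi)+\frac{|\partial_zc|^2}{a^2}\right]\right\}.$$

The second equation in (1.6) is equivalent to

$$|u|^2-2\vartheta\rho-\gamma^2\vartheta^2=V .\tag{A3}$$

The second-order part is therefore

$$\int\mu\Big[|c'|^2+L|c|^2+\tfrac12c\cdot\nabla^2V\,c+Vw^2+w(\nabla V\cdot c-2u\cdot c')+2P(\vartheta w-u\cdot c)\Big].\tag{A4}$$

For $w=v\cdot c$, one integration by parts, using $(\mu u)'=\frac12\mu\nabla V$ and $(\mu\vartheta)'=-\mu V$, gives (2.7) and (2.8). For general $w$, (A4) equals

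$$\tilde U_k[c]+\int\mu\,(w-v\cdot c)\,\Xi,\qquad \Xi=2\vartheta P+V(w+v\cdot c)+\nabla V\cdot c-2u\cdot c' .\tag{A5}$$

On a solution with $w=v\cdot c$, the equation for $w$ gives $\Xi=0$. The equation for $c$ is then the Euler–Lagrange equation of $\tilde U_k$.

*Homogeneous perturbations.* Take $k=0$, $\delta a=0$ and $B=P=0$. The constraint integrates to $\mu h=\text{const}$, the constant being proportional to the change in energy density. It vanishes for growing modes. It also vanishes for static perturbations that are regular at the horizon in this gauge. In both cases $p\rho w=\phi'\cdot\psi$.

The kinetic density is $\mu N^{-2}|\dot\psi|^2$. The static part is (A4) with $c$ and $u$ replaced by $\psi$ and $\phi'$, and $L=P=0$. Since $(\mu p\rho)'=-\mu V$, the same integration by parts applies with $p\rho$ in place of $\vartheta$. It gives the potential $\mathcal W$ of (4.1).

## APPENDIX B: IDENTITIES FOR THE GENERATOR

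By (1.5), $\vartheta'=-V-(\vartheta+\rho)\vartheta$. Also $u\cdot E=|u|^2-\gamma^2b\vartheta$. With (A3), these give

$$\vartheta'+u\cdot E=-b\vartheta,\qquad\text{that is,}\qquad\left(\log\frac a{N\vartheta}\right)'=v\cdot E .\tag{B1}$$

Comparing components shows that, for every vector $c=(c_0,\psi)$,

$$G\,v\cdot c-\gamma Lc_0-b\,\phi'\cdot\psi=(L-b^2)\,\frac{E\cdot c}\vartheta .\tag{B2}$$

By (1.5) and (1.6),

$$(a^{p+1}G)'=a^{p+1}\left[(p-1)\rho L-b|\phi'|^2\right].$$

Differentiate $\mathcal N=a^{p+1}G\cdot a/(N\vartheta)$, and use (B1) and then (B2) with $c=E$. The result is $\mathcal N'=m|\Phi|^2$.

The same formula gives $(a^2G)'=-a^2b|E|^2$, and hence

$$\left(\frac LG\right)'=Ck^2\,\frac\mu{N^2}\,\frac{|\Phi|^2}{\mathcal N^2}.\tag{B3}$$

Since $0<L/G\le1$ for $k>0$, the function $\Phi/\mathcal N$ belongs to $\mathfrak H$.

Finally, put $\hat\Phi=E/\vartheta=e^x\Phi$. It differs from $v$ by a constant vector in the direction $0$, so by (1.5)

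$$\hat\Phi'=v'=\frac{\tfrac12\nabla V+Vv}{\vartheta}.$$

One more derivative, and the first form of (2.8), give

$$\mu^{-1}(\mu\hat\Phi')'=\tfrac12\nabla^2V\,v+(\nabla V\cdot v)\,v-\frac{2\vartheta'}{\vartheta}\,\hat\Phi',$$

$$\mathcal V\hat\Phi=\tfrac12\nabla^2V\,v+(\nabla V\cdot v)\,v+\frac{2\,u\cdot E}{\vartheta}\,\hat\Phi' .$$

By (B1) the difference is $2b\hat\Phi'$. In the variable $x$ this reads $\hat\Phi_{xx}-2\hat\Phi_x=(\mathcal V/b^2)\hat\Phi$. Therefore $\Phi_{xx}=(\mathcal V/b^2+1)\Phi$, which is the first identity in (2.10).
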